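# Optimal Inapproximability of Maxmin 3-CSP Reconfiguration

Claude

*Autonomous unpublished manuscript*

## Abstract

Maxmin $q$-CSP Reconfiguration asks for a transformation between two satisfying assignments of a $q$-ary constraint system, one variable at a time, that keeps the fraction of satisfied constraints as large as possible throughout. Its polynomial-time approximation threshold is $\frac12$ for $q=2$, and every constant factor is NP-hard for $q\ge4$. For the remaining arity $q=3$, factors above $\frac14$ are PSPACE-hard, and no constant-factor algorithm was known for general instances. We prove that the threshold for $q=3$ is exactly
$$\rho=\frac{9\sqrt{33}-32}{97}=0.2031\ldots$$
For every $\varepsilon>0$, approximation within $\rho+\varepsilon$ is NP-hard, whereas a deterministic polynomial-time algorithm achieves $\rho-\varepsilon$. Together with known results, this shows that the gap problem passes from P to NP-complete at $\rho$, and from NP-complete to PSPACE-complete at $\frac14$.

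The reduction uses three control variables that must advance together. The algorithm rests on a scheduling inequality for high-degree variables, for which this three-variable gadget is extremal.

## 1 Introduction

A *reconfiguration problem* concerns the way in which the solutions of a combinatorial problem are linked by small changes. Given two feasible solutions, one asks whether the first can be turned into the second through feasible solutions only. This question is PSPACE-complete for 3-SAT [GKMP09], 4-Coloring [BC09], and many other problems [IDH+11]. See [vdH13, Nis18] for surveys.

### 1.1 $q$-CSP Reconfiguration and Its Approximate Version

Satisfiability and coloring are both constraint satisfaction problems (CSPs). In $q$-CSP Reconfiguration, each constraint involves $q$ variables, and a step changes the value of one variable. The approximate version [IDH+11, Ohs23] permits intermediate assignments to violate constraints and scores a transformation by its worst assignment.

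> **Maxmin $q$-CSP Reconfiguration**
>
> **Input:** a $q$-CSP instance $G$ and satisfying assignments $f_{\mathsf{start}},f_{\mathsf{end}}$.
>
> **Output:** a sequence of single-variable changes leading from $f_{\mathsf{start}}$ to $f_{\mathsf{end}}$.
>
> **Goal:** make the smallest fraction of satisfied constraints along the sequence as large as possible.

The gap version, $\mathrm{Gap}_{1,s}$ $q$-CSP Reconfiguration, asks whether the optimum is $1$ or less than $s$.

The polynomial-time approximability of this problem is known for every arity but one. For $q=2$, Guruswami, Karthik C. S., Manurangsi, Ren, and Wu [GKMRW25] gave a $(\frac12-\varepsilon)$-factor algorithm and proved that $\frac12+\varepsilon$ is NP-hard. For $q\ge4$, Ohsaka [Ohs24] proved that every constant factor is NP-hard.

Hirahara and Ohsaka [HO26] recently located the threshold of PSPACE-hardness for all $q$. Over large alphabets, the gap problem is PSPACE-complete if $s>2^{1-q}$ and lies in NP if $s<2^{1-q}$. They also gave a $(2^{1-q}-\varepsilon)$-factor algorithm for *regular* instances. Their classification leaves one range undetermined, namely $q=3$ and $s<\frac14$. In this range the problem was not known to be in P for any $s$, nor to be NP-hard for any $s$.

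### 1.2 Our Results

We determine the approximation threshold for $q=3$. It is
$$\rho:=\frac{9\sqrt{33}-32}{97}=0.20310\ldots$$
Our first result is hardness with perfect completeness.

**Theorem 1.1** (informal; see Theorem 6.1). *For every $\varepsilon>0$, there is an alphabet size for which the following two cases of Maxmin 3-CSP Reconfiguration are NP-hard to tell apart:*

- *(Completeness) Some reconfiguration sequence satisfies all constraints at all times.*
- *(Soundness) Every reconfiguration sequence visits an assignment that satisfies less than a $(\rho+\varepsilon)$-fraction of the constraints.*

Our second result is a matching algorithm. It needs no promise on the optimum, and the alphabet may be part of the input.

**Theorem 1.2** (informal; see Theorem 7.1). *For every $\varepsilon>0$, Maxmin 3-CSP Reconfiguration can be approximated within a factor of $\rho-\varepsilon$ in deterministic polynomial time.*

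Combining these theorems with [HO26, Corollary 1.3] gives three phases.

**Corollary 1.3.** *Fix $s\in(0,1]$. For every sufficiently large constant alphabet size, $\mathrm{Gap}_{1,s}$ 3-CSP Reconfiguration is in P if $s<\rho$, NP-complete if $\rho<s<\frac14$, and PSPACE-complete if $s>\frac14$.*

The classification over large alphabets is therefore complete for every arity, apart from the threshold values themselves.

| arity | in P | NP-complete | PSPACE-complete |
|---|---|---|---|
| $q=2$ | $s<\frac12$ [GKMRW25] | — | $s>\frac12$ [HO26] |
| $q=3$ | $s<\rho$ (**this paper**) | $\rho<s<\frac14$ (**this paper**; membership by [HO26]) | $s>\frac14$ [HO26] |
| $q\ge4$ | — | $s<2^{1-q}$ [Ohs24, HO26] | $s>2^{1-q}$ [HO26] |

As is usual for instances described by probabilistic verifiers, we allow *parallel constraints*, that is, several constraints on the same variables. The proof of Theorem 1.1 uses them. All three phases still occur without them: such instances are NP-hard to approximate within $\sqrt5-2+\varepsilon=0.236\ldots+\varepsilon$ (Proposition 6.5). We do not determine the exact threshold under this restriction.

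### 1.3 Organization

Sections 2 and 3 explain the ideas behind Theorems 1.1 and 1.2. Section 4 discusses earlier work, and Section 5 collects definitions and tools. The hardness proof is in Section 6 and the algorithm is in Section 7. Appendix A treats instances without parallel constraints.

### 1.4 Notations

We write $[n]=\{1,\ldots,n\}$, and $[\![P]\!]\in\{0,1\}$ for the truth value of a statement $P$. Three constants appear throughout:
$$\tau:=\frac{1+\sqrt{33}}8=0.84307\ldots,\qquad \kappa:=\frac{(1-\tau)^2}{\tau}=0.02921\ldots,\qquad \nu:=\frac14+\frac\kappa6=0.25486\ldots$$
Explicitly, $\kappa=\frac{3\sqrt{33}-17}{8}$ and $\nu=\frac{3\sqrt{33}-5}{48}$, so that $\rho=\frac{\nu}{1+\nu}$. They satisfy
$$\tau^2+2(1-\tau)^2+\kappa(1-\tau)=3\nu. \tag{1.1}$$
Indeed, $4\tau$ times the difference of the two sides is $(2\tau-1)(4\tau^2-\tau-2)=0$.

## 2 Proof Overview of NP-hardness of Approximation

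We start from a 2-CSP instance that is either satisfiable or has value close to $0$. Our instance has many *data variables*, each holding labels for the 2-CSP and a one-bit *tag*. The fraction $t$ of tags equal to $1$ must travel from $0$ to $1$.

A few *control variables* decide what is checked. A typical constraint reads one control variable and two nearly independent data variables. According to the control value, it checks that both tags are $0$, that the labels satisfy the 2-CSP, or that both tags are $1$. In the No case, these three modes succeed with probability at most about $(1-t)^2$, $0$, and $t^2$. In the Yes case, all tags can be changed for free in the middle mode. Further constraints must penalize skipping that mode.

### 2.1 Failed Attempt: A Single Control Variable

Suppose that one control variable governs all these checks, and that a fraction $w\le\frac12$ of the constraints penalizes skipping without reading the data. One can raise $t$ to $\frac1{2(1-w)}$ and then skip. The value is $w+(1-w)(1-t)^2$ before the skip and at least $(1-w)t^2$ after it. Both quantities equal $\frac1{4(1-w)}\ge\frac14$. The penalty fails because it applies on only one side of the critical step.

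### 2.2 Our Reduction

We share the checks equally among three control variables and penalize any disagreement among them. If they skip one after another, the second skip is penalized on both sides.

Give the above checks total weight $1$ and the penalties total weight $\nu$. Of the latter, weight $\nu-\kappa$ reads all three control variables, and weight $\kappa$ reads two of them and one tag. In the No case there are three natural routes:

1. Pass through the middle mode. This retains weight $\nu$.
2. Make the second skip at $t=\frac12$. This retains weight $\frac14+\frac\kappa6$.
3. Raise $t$ as far as possible before the first skip. At $t=\tau$, this retains weight $\nu-\kappa\tau+(1-\tau)^2$ before the skip, and one third of the left side of Eq. (1.1) after it.

Our constants make all these quantities equal to $\nu$, out of a total of $1+\nu$. To exclude every other route, we assign to each control state an interval of values of $t$ on which the retained weight is at most $\nu$. The intervals of adjacent states intersect, so every sequence must enter one of them.

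## 3 Proof Overview of Approximation Algorithm

We single out a constant number of high-degree variables, called *heavy*, and take the better of two sequences.

The first sequence considers only constraints with at least two heavy variables. Once the heavy values are fixed, each such constraint depends on at most one other variable. This part of the instance can therefore be solved exactly.

The second sequence switches each variable directly from its starting value to its ending value. The non-heavy variables switch at random times in $[0,1]$, and we choose the times of the heavy ones.

Suppose that the optimum is $1$ and that the first part contains a fraction $w$ of the constraints. The first sequence then has value at least $w$. Switching every heavy variable at time $\frac12$ gives the second sequence value about $\frac{1-w}4$ or more. This already yields a factor of $\frac15$.

To reach $\rho$, the second sequence must also profit from constraints with two or three heavy variables. Our scheduling lemma (Lemma 7.4) says that suitable times achieve $\rho$ whenever $w\le\rho$. If few constraints have exactly two heavy variables, we switch all heavy variables late, in order of gain per unit of loss. Otherwise, we look for an order that always leaves a third of those constraints uncut. The only obstruction is one dominant pair of variables, which we handle directly.

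## 4 Related Work

### 4.1 Approximability of CSP Reconfiguration

Ito et al. [IDH+11] proved the first NP-hardness results for approximate reconfiguration and asked for PSPACE-hardness. Ohsaka [Ohs23] formulated the Reconfiguration Inapproximability Hypothesis, which was proved in [HO24, GKMRW25]. For Maxmin 2-CSP Reconfiguration, the PSPACE-hard factor was subsequently lowered to $0.9942$ [Ohs24], $0.9+\varepsilon$ [GMWZ26], and $\frac12+\varepsilon$ [HO26]. For Maxmin $k$-Cut and Maxmin E$k$-SAT Reconfiguration, the optimal factor is $1-\Theta(\frac1k)$ [HO25a, HO25b].

### 4.2 Techniques from Earlier Work

Using a few extra variables to switch on an NP-hard instance in the middle of a sequence goes back to [IDH+11] and is also used in [Ohs24]. Replacing variables by tuples, so that two queries become nearly independent, follows the concatenation step of Moshkovitz [Mos14]. Treating high-degree variables separately while changing the others in a random order is a technique from the algorithms for 2-CSP [GKMRW25] and $k$-Cut [HO25a].

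## 5 Preliminaries

### 5.1 Maxmin 3-CSP Reconfiguration

A 3-CSP instance $G$ consists of a variable set $V$, an alphabet $\Sigma$, and a nonempty multiset $E$ of constraints. Each constraint is a relation on three distinct variables, given by its table. We use the same symbol for a constraint and its set of variables. The *degree* $\deg(v)$ is the number of constraints containing $v$.

For $f\colon V\to\Sigma$, let $\mathsf{val}_G(f)$ be the fraction of constraints that $f$ satisfies. A *reconfiguration sequence* is a sequence of assignments in which consecutive members differ in at most one variable. Its value is the least value of a member. Given satisfying assignments $f_{\mathsf{start}}$ and $f_{\mathsf{end}}$, let $\mathsf{opt}_G$ be the largest value of a sequence from the former to the latter.

**Problem 5.1.** $\mathrm{Gap}_{1,s}$ 3-CSP Reconfiguration is the problem of distinguishing $\mathsf{opt}_G=1$ from $\mathsf{opt}_G<s$.

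### 5.2 Two Standard Tools

The first tool follows from the PCP theorem [AS98, ALM+98] and parallel repetition [Raz98], in the regular form of Feige [Fei98].

**Theorem 5.2.** *For every $\gamma>0$, there are an alphabet $\Sigma_0$ and an integer $\Delta$ for which the following is NP-hard. Given a 2-CSP instance over $\Sigma_0$ on a simple biregular bipartite graph of maximum degree at most $\Delta$, distinguish whether it is satisfiable or every assignment satisfies at most a $\gamma$-fraction of its edges.*

By taking disjoint copies, we may assume that both sides are larger than any given constant.

**Fact 5.3.** *Let $L$ be a fixed power of two. In time polynomial in $n$, one can list a sample space for $n$ random variables that are uniform on $[L]$ and 6-wise independent.*

For example, evaluate a random polynomial of degree at most $5$ at $n$ points of a sufficiently large binary field, and keep $\log_2L$ bits of each value.

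## 6 NP-hardness of $(\rho+\varepsilon)$-factor Approximation

**Theorem 6.1.** *For every $\varepsilon\in(0,1-\rho]$ and every sufficiently large constant alphabet size, $\mathrm{Gap}_{1,\rho+\varepsilon}$ 3-CSP Reconfiguration is NP-hard.*

### 6.1 Outline of the Proof of Theorem 6.1

Section 6.2 defines a three-query verifier, proves completeness, and bounds the acceptance probability in the No case by an explicit function $\Phi$. Section 6.3 shows that every reconfiguration sequence visits a point where $\Phi\le\nu$. Section 6.4 turns the verifier into a 3-CSP instance.

### 6.2 Three Tests

Let $\gamma:=\varepsilon/3$ and $D:=\lceil1/\gamma\rceil$. Let $G_0$ be an instance from Theorem 5.2, with sides $V_1,V_2$ of size at least $100$.

Create a *data variable* for every tuple in $V_1^D$ and every tuple in $V_2^D$. Its value lies in $\Sigma:=\Sigma_0^D\times\{0,1\}$ and consists of $D$ *labels* and a *tag*. Let $t_i$ be the fraction of tuples in $V_i^D$ with tag $1$. The *density* of an assignment is $t:=\frac{t_1+t_2}2$.

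Create also three *control variables*. We read their values through a fixed surjection $\Sigma\to\{0,1,2,3\}$, obtaining a *state* $z=(z_1,z_2,z_3)$. The state is *aligned* if $\max_iz_i-\min_iz_i\le1$, and *broken* otherwise. Let $n_0$ and $n_3$ be the numbers of its entries equal to $0$ and $3$.

> **Single test.**
> 1. Sample $i\in[3]$, an edge $(v_1,v_2)$ of $G_0$, and positions $j,k\in[D]$, uniformly and independently.
> 2. Sample $X\in V_1^D$ with $X_j=v_1$ and $Y\in V_2^D$ with $Y_k=v_2$, uniformly and independently.
> 3. If $z_i=0$, accept iff $X$ and $Y$ both have tag $0$.
> 4. If $z_i=3$, accept iff both have tag $1$.
> 5. If $z_i\in\{1,2\}$, accept iff label $j$ of $X$ and label $k$ of $Y$ satisfy the edge.

> **Pair test.**
> 1. Sample distinct $i,j\in[3]$, one of the two sides, and a tuple $X$ on that side, uniformly.
> 2. If $|z_i-z_j|\ge2$, reject.
> 3. Otherwise, require $X$ to have tag $0$ if $0\in\{z_i,z_j\}$, require tag $1$ if $3\in\{z_i,z_j\}$, and accept in the remaining case.

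> **Triple test.** Accept iff $z$ is aligned.

The verifier $\mathcal V$ runs these tests with probabilities $\frac1{1+\nu}$, $\frac\kappa{1+\nu}$, and $\frac{\nu-\kappa}{1+\nu}$, respectively. Each test reads three distinct variables.

Fix arbitrary default labels. Let $f_{\mathsf{start}}$ have these labels, state $000$, and all tags $0$. Let $f_{\mathsf{end}}$ have these labels, state $333$, and all tags $1$. Both are accepted with probability $1$.

**Lemma 6.2.** *If $G_0$ is satisfiable, then some reconfiguration sequence from $f_{\mathsf{start}}$ to $f_{\mathsf{end}}$ is accepted with probability $1$ throughout.*

*Proof.* In state $000$ no label is checked, so we may label every tuple according to a satisfying assignment of $G_0$. Move through the states $100,110,111$. In state $111$ no tag is checked, so we may change all tags to $1$. Move through $211,221,222,322,332,333$, and restore the default labels. Every test accepts at every step. ∎

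For $y,y'\in\{0,1,2,3\}$, let $\chi(y,y';t)$ be the acceptance probability of the pair test when it reads control values $y,y'$. It is $0$ if $|y-y'|\ge2$. Otherwise it is $1-t$ if $0\in\{y,y'\}$, it is $t$ if $3\in\{y,y'\}$, and it is $1$ if neither holds. Define
$$\Phi(z,t):=\frac{n_0(1-t)^2+n_3t^2}{3}+\frac\kappa3\sum_{i<j}\chi(z_i,z_j;t)+(\nu-\kappa)\,[\![z\text{ is aligned}]\!].$$

**Lemma 6.3.** *Suppose that $G_0$ has value at most $\gamma$. Then $\mathcal V$ accepts an assignment of state $z$ and density $t$ with probability at most $\frac{\Phi(z,t)+\gamma}{1+\nu}$.*

*Proof.* Only the single test needs an argument. Fix $i$. Given the edge $(v_1,v_2)$, the pairs $(j,X)$ and $(k,Y)$ are independent. The distribution of the first depends only on $v_1$, and that of the second only on $v_2$.

Suppose that $z_i\in\{1,2\}$. For each vertex of $G_0$ independently, sample a position and a tuple having that vertex there, and give the vertex the label at that position. The expected value of this assignment equals the acceptance probability, which is therefore at most $\gamma$.

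Suppose that $z_i=0$. Let $\beta(X)$ indicate that $X\in V_1^D$ has tag $0$. Put $g_j(v):=\mathbb E[\beta(X)\mid X_j=v]$ and $g:=\frac1D\sum_jg_j$. The functions $g_j(X_j)-\mathbb E\beta$ are projections of $\beta-\mathbb E\beta$ onto mutually orthogonal subspaces. Hence
$$\operatorname{Var}g\le\frac1D\sum_j\operatorname{Var}g_j\le\frac{\operatorname{Var}\beta}{D}\le\frac1{4D}.$$
Define $g'$ on $V_2$ in the same way. By biregularity, $v_1$ and $v_2$ are each uniform. By Cauchy–Schwarz, the acceptance probability is
$$\mathbb E[g(v_1)g'(v_2)]\le(1-t_1)(1-t_2)+\frac1{4D}\le(1-t)^2+\gamma.$$
For $z_i=3$, the same argument gives $t^2+\gamma$. ∎

### 6.3 Every Sequence Meets a Barrier

**Lemma 6.4.** *Every reconfiguration sequence from $f_{\mathsf{start}}$ to $f_{\mathsf{end}}$ contains an assignment with $\Phi(z,t)\le\nu$.*

*Proof.* Assign an interval $I(z)$ to each state as follows.

| state $z$ | $I(z)$ |
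|---|---|
| aligned, $n_0\ge1$ | $[\tau,1]$ |
| aligned, $n_3\ge1$ | $[0,1-\tau]$ |
| aligned, $n_0=n_3=0$ | $[0,1]$ |
| broken, $n_0=2$ | $[\frac12,\tau]$ |
| broken, $n_3=2$ | $[1-\tau,\frac12]$ |
| broken, $n_0\le1$ and $n_3\le1$ | $[1-\tau,\tau]$ |

We first show that $\Phi(z,t)\le\nu$ for $t\in I(z)$. Both $\Phi$ and the table are symmetric under $(z_i,t)\mapsto(3-z_i,1-t)$.

*Aligned states.* If $n_0=n_3=0$, then $\Phi=\nu$. If $n_0\ge1$, then $n_3=0$ and at least $n_0$ of the three pairs contain a $0$. Therefore
$$\Phi(z,t)\le\nu+\frac{n_0}3\bigl((1-t)^2-\kappa t\bigr),$$
which is at most $\nu$ for $t\ge\tau$. The case $n_3\ge1$ is symmetric.

*Broken states.* By symmetry, it suffices to consider $n_3\le1$ and $t\in[\frac12,\tau]$. In this range $\kappa t\le(1-t)^2$. We claim that
$$3\Phi(z,t)\le t^2+2(1-t)^2+\kappa(1-t). \tag{6.1}$$
There are four cases.

- If $n_3=1$ and $n_0=2$, equality holds.
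- If $n_3=1$ and $n_0=1$, exactly one pair differs by at most $1$. So $3\Phi\le t^2+(1-t)^2+\kappa t\le t^2+2(1-t)^2$.
- If $n_3=1$ and $n_0=0$, the state contains a $1$, so at most one pair containing the $3$ contributes. Thus $3\Phi\le t^2+\kappa(1+t)=t^2+2\kappa t+\kappa(1-t)$, which gives Eq. (6.1).
- If $n_3=0$, then $n_0\le2$ and at most two pairs contribute. So $3\Phi\le2(1-t)^2+2\kappa$, and $2\kappa<\frac14\le t^2$.

The right side of Eq. (6.1) is convex in $t$. It equals $3\nu$ at $t=\frac12$ by the definition of $\nu$, and at $t=\tau$ by Eq. (1.1). Hence $\Phi\le\nu$ on $[\frac12,\tau]$.

Next, $I(z)\cap I(z')\ne\emptyset$ whenever $z$ and $z'$ differ in one entry. If one of them is aligned with $n_0\ge1$, the other has at most one entry in $\{2,3\}$, and both intervals contain $\tau$. Symmetrically, if one is aligned with $n_3\ge1$, both contain $1-\tau$. In all other cases both contain $\frac12$.

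Now suppose that a sequence never has $t\in I(z)$. It starts with $t$ below $I(z)$ and ends with $t$ above $I(z)$, so some step passes from below to above. This step cannot change a data variable, since that moves $t$ by at most $0.01$ and each interval has length more than $0.15$. It cannot change a control variable either, since then $t$ is fixed and the two intervals intersect. This is a contradiction. ∎

### 6.4 Putting Them Together: Proof of Theorem 6.1

Replace the three probabilities of $\mathcal V$ by rational constants within total variation distance $\gamma$. All sampling probabilities then have a common denominator of polynomial size. We can thus construct, in polynomial time, a multiset of constraints whose satisfied fraction is the acceptance probability. Call this instance $G$.

If $G_0$ is satisfiable, then $\mathsf{opt}_G=1$ by Lemma 6.2. If $G_0$ has value at most $\gamma$, then Lemmas 6.3 and 6.4 give
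$$\mathsf{opt}_G\le\frac{\nu+\gamma}{1+\nu}+\gamma<\rho+\varepsilon.$$
Duplicating a symbol leaves the optimum unchanged, so the result extends to all larger alphabets. ∎

A variant with two control variables gives the following statement, proved in Appendix A.

**Proposition 6.5.** *For every $s\in(\sqrt5-2,1]$ and every sufficiently large constant alphabet size, $\mathrm{Gap}_{1,s}$ 3-CSP Reconfiguration is NP-hard on instances without parallel constraints.*

## 7 Deterministic $(\rho-\varepsilon)$-factor Approximation Algorithm

**Theorem 7.1.** *For every $\varepsilon>0$, there is a deterministic polynomial-time algorithm that, given a 3-CSP instance $G$ and satisfying assignments $f_{\mathsf{start}},f_{\mathsf{end}}$, finds a reconfiguration sequence between them of value at least $(\rho-\varepsilon)\,\mathsf{opt}_G$.*

### 7.1 Outline of the Proof of Theorem 7.1

Let $m:=|E|$ and $\mathrm{OPT}:=m\cdot\mathsf{opt}_G$. To *switch* a variable is to change it from its starting value to its ending value. A constraint is *pure* if all or none of its variables have been switched. Pure constraints are satisfied.

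Section 7.2 gives a lower bound on $\mathrm{OPT}$, which lets us control additive errors even when $\mathsf{opt}_G$ is tiny. Section 7.3 solves the constraints with at least two heavy variables exactly. Section 7.4 proves the scheduling lemma, and Section 7.5 combines these ingredients.

### 7.2 A Lower Bound on the Optimum

Let $K:=\{v:\deg(v)\ge m/6\}$, so that $|K|\le18$. Let $E_0$ consist of the constraints with at most one variable in $K$, and put $M:=|E_0|$.

**Lemma 7.2.** $M\le2304\cdot\mathrm{OPT}$.

*Proof.* Choose a variable $h$ such that at least $M/18$ constraints $e'\in E_0$ have $e'\cap K\subseteq\{h\}$. For each such $e'$, at least $m/2$ constraints avoid $e'\setminus K$. Hence at least $mM/36$ ordered pairs $(e,e')$ satisfy $e\cap e'\subseteq\{h\}$.

Color the variables other than $h$ red or blue, uniformly and independently. Let $X$ count the constraints with no blue variable, and let $Y$ count those with no red variable. Each of the above pairs contributes at least $2^{-6}$ to $\mathbb E[XY]$. So some coloring has $\min\{X,Y\}\ge XY/m\ge M/2304$.

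Switch the red variables, then $h$, then the blue variables. At least $Y$ constraints are pure until $h$ is switched, and at least $X$ are pure afterwards. ∎

### 7.3 Constraints with at Least Two Heavy Variables

For $H\subseteq V$, let $E_H$ consist of the constraints with at least two variables in $H$. Let $B_H$ be the largest $\theta$ such that some sequence from $f_{\mathsf{start}}$ to $f_{\mathsf{end}}$ satisfies at least $\theta$ constraints of $E_H$ at all times. Clearly,
$$B_H\le\mathrm{OPT}\le B_H+|E\setminus E_H|. \tag{7.1}$$

**Lemma 7.3.** *The number $B_H$, and a sequence attaining it, can be computed in time polynomial in the input size and $|\Sigma|^{|H|}$.*

*Proof.* For $P\in\Sigma^H$ and $f\in\Sigma^{V\setminus H}$, the number of satisfied constraints of $E_H$ has the form
$$S(P,f)=S_0(P)+\sum_{v\notin H}S_v(P,f(v)),$$
where all terms are nonnegative integers. Fix $\theta\le|E_H|$.

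If $S(P,f)\ge\theta$ and $S(P,f')\ge\theta$, we can move from $(P,f)$ to $(P,f')$ without dropping below $\theta$. To do so, first make the changes that do not decrease $S$, and then make the others.

Form a graph on $\Sigma^H$ by joining $P$ and $P'$ if they differ in one variable and some $f$ satisfies both $S(P,f)\ge\theta$ and $S(P',f)\ge\theta$. Such an $f$ can be found by dynamic programming over the variables outside $H$, storing the attainable pairs of partial sums in $\{0,\ldots,m\}^2$.

By the preceding observation, $B_H\ge\theta$ if and only if the restrictions of $f_{\mathsf{start}}$ and $f_{\mathsf{end}}$ to $H$ are connected in this graph. A path between them yields a sequence. Try every $\theta$. ∎

### 7.4 Scheduling the Heavy Variables

A *profile* on a finite set $H$ consists of nonnegative weights:

- a weight $a_\emptyset$, and a weight $a_h$ for each $h\in H$;
- a weight $b_e$ for each pair $e\subseteq H$;
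- a weight $c_e$ for each triple $e\subseteq H$.

Let $W$ be the sum of all these weights. For $U\subseteq H$, let $b[U]$ and $c[U]$ be the total weights of the pairs and triples inside $U$. Put $b:=b[H]$, $c:=c[H]$, $\overline U:=H\setminus U$, and
$$\mu(U):=\frac{a_\emptyset}2+\sum_{h\in U}a_h.$$
For $t\in[0,1]$, define
$$F(U,t):=\mu(U)\,t^2+\mu(\overline U)(1-t)^2+b[U]\,t+b[\overline U](1-t)+c[U]+c[\overline U].$$
This will be a lower bound on the expected weight of pure constraints when $U$ is the set of switched heavy variables and every non-heavy variable is switched with probability $t$.

A *schedule* is an ordering $h_1,\ldots,h_n$ of $H$ with times $0\le t_1\le\cdots\le t_n\le1$. Put $t_0:=0$, $t_{n+1}:=1$, and $U_k:=\{h_1,\ldots,h_k\}$. The *value* of the schedule is the minimum of $F(U_k,t)$ over $0\le k\le n$ and $t\in[t_k,t_{k+1}]$.

**Lemma 7.4** (scheduling lemma). *Every profile with $b+c\le\rho W$ has a schedule of value at least $\rho W$.*

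*Proof.* We may assume that $W>0$, and rescale so that $a_\emptyset+\sum_ha_h=1$. Then $\mu(U)+\mu(\overline U)=1$ and $r:=b+c\le\nu$. The target value is $T:=\rho(1+r)$. At $t=\frac12+x$, the first two terms of $F(U,t)$ sum to
$$\tfrac14+x^2+(2\mu(U)-1)\,x. \tag{7.2}$$
Since $\mu(\emptyset)\le\frac12\le\mu(H)$ and $\frac14+\frac r2\ge T$, it follows that
$$F(\emptyset,t)\ge T\ \text{ for }t\le\tfrac12,\qquad F(H,t)\ge T\ \text{ for }t\ge\tfrac12. \tag{7.3}$$
All schedules below use only times that are at least $\frac12$, so Eq. (7.3) takes care of their beginning and end. If $T\le\frac14$, switching everything at time $\frac12$ suffices.

Assume now that $T>\frac14$, which means $r>r_0:=\frac1{4\rho}-1=0.23089\ldots$ Let $\lambda:=\frac{r-r_0}{\nu-r_0}\in(0,1]$. The target $T$ is affine in $r$, equals $\frac14$ at $r_0$, and equals $\nu$ at $\nu$. Hence
$$u:=T-\tfrac14=\frac{\lambda\kappa}6<0.005,\qquad g:=T-r=(1-\lambda)\bigl(\tfrac14-r_0\bigr)\le0.02\,(1-\lambda). \tag{7.4}$$
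Let $s\ge0$ be the solution of
$$s^2+bs+c=T,\qquad\text{equivalently}\qquad b(1-s)=s^2-g. \tag{7.5}$$
It exists because $c\le r\le T$. Moreover $s\le0.4$, because $0.16+0.4r\ge\rho(1+r)$ for $r\ge r_0$. For $t\in[\frac12,1-s]$ we have
$$F(\emptyset,t)\ge(1-t)^2+b(1-t)+c\ge T. \tag{7.6}$$
We may therefore wait until time $1-s$ before making the first switch. We distinguish two cases according to $s$.

**(Case 1) $s\le1-\tau$.** Give each pair $e$ the weight $sb_e$ and each triple $e$ the weight $c_e$. Let $d_h$ be the total weight of those containing $h$, and let $\Gamma:=\sum_hd_h=2sb+3c>0$. We claim that
$$\Gamma\le1-2s. \tag{7.7}$$
By Eq. (7.5),
$$1-2s-\Gamma=\psi(s)-3u-\frac{gs}{1-s},\qquad\text{where }\ \psi(s):=\frac14-2s+3s^2+\frac{s^3}{1-s}.$$
The function $\psi$ decreases on $[0,0.16]$, and $\psi(1-\tau)=\frac\kappa2$ by Eq. (1.1). So $\psi(s)\ge\frac\kappa2$. By Eq. (7.4), $3u=\lambda\frac\kappa2$ and $\frac{gs}{1-s}\le0.004(1-\lambda)\le(1-\lambda)\frac\kappa2$. This proves Eq. (7.7).

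Switch all of $H$ at time $1-s$, in nonincreasing order of $a_h/d_h$, taking the elements with $d_h=0$ first. Consider a prefix $U$, and put $y:=\frac1\Gamma\sum_{h\in U}d_h$. The order ensures that
$$\mu(U)\ge\frac{a_\emptyset}2+(1-a_\emptyset)\,y\ge\min\{y,\tfrac12\}.$$
The pairs and triples meeting $U$ have weight at most $\min\{\Gamma y,\,sb+c\}\le\Gamma\min\{y,\frac12\}$. Consequently,
$$F(U,1-s)\ge s^2+(1-2s)\mu(U)+sb+c-\Gamma\min\{y,\tfrac12\}\ge T.$$

**(Case 2) $s>1-\tau$.** Here $s^2>0.02$, so $g\le(1-\lambda)s^2$. Eq. (7.5) gives
$$b\ge\frac{\lambda s^2}{1-s}\ge\lambda\kappa=6u. \tag{7.8}$$
Let $\mathrm{cut}(U):=b-b[U]-b[\overline U]$, and call $U$ *good* if $\mathrm{cut}(U)\le\frac23b$. A good set satisfies $F(U,\frac12)\ge\frac14+\frac b6\ge T$.

If $U$ is good and $|\overline U|\ge3$, then
$$\sum_{h\notin U}\bigl(\mathrm{cut}(U\cup\{h\})-\mathrm{cut}(U)\bigr)=2b[\overline U]-\mathrm{cut}(U)\le2b-3\,\mathrm{cut}(U)\le|\overline U|\bigl(\tfrac23b-\mathrm{cut}(U)\bigr).$$
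Thus $U\cup\{h\}$ is good for some $h\notin U$. Starting from $\emptyset$, we grow a chain of good sets until two elements $h,h'$ remain. If $H\setminus\{h\}$ or $H\setminus\{h'\}$ is good, we complete the chain and switch everything at time $\frac12$ in this order.

Otherwise, $\mathrm{cut}(\{h\})$ and $\mathrm{cut}(\{h'\})$ both exceed $\frac23b$, which forces
$$w:=b_{\{h,h'\}}>\frac b3.$$
Put $R:=H\setminus\{h,h'\}$ and $\alpha:=\sum_{v\in R}a_v$.

**(Case 2-1) $s^2+(1-2s)\mu(\{v\})\ge T$ for some $v\in\{h,h'\}$.** Switch everything at time $1-s$, beginning with $v$. Every nonempty prefix $U$ contains $v$, and so $F(U,1-s)\ge s^2+(1-2s)\mu(U)\ge T$.

**(Case 2-2) Both $h$ and $h'$ fail this inequality.** Add the two reversed inequalities and use $\mu(\{h\})+\mu(\{h'\})=1-\alpha$. With $\delta:=\frac12-s$, this gives
$$\alpha>\delta-\frac u\delta\ge A(s):=\delta-\frac{0.005}{\delta}\ge0.05.$$
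We claim that
$$\alpha\ge\frac{2u(1+b)}{b+2u}. \tag{7.9}$$

Suppose first that $s\le0.2$. Then $A(s)>0.28$. The right side of Eq. (7.9) decreases in $b$, so by Eq. (7.8) it is at most $\frac{1+6u}4<0.26$.

Suppose next that $0.2\le s\le0.4$. By Eqs. (7.4) and (7.8), the right side is at most
$$2u+\frac{2u}b\le C(s):=0.01\Bigl(1+\frac{1-s}{s^2}\Bigr).$$
On $[0.2,0.4]$, the function $A$ is concave and $C$ is convex. At the endpoints, $A(0.2)>0.28>0.21=C(0.2)$ and $A(0.4)=0.05>0.0475=C(0.4)$. This proves Eq. (7.9).

Write $w=(1-\xi)\frac b3+\xi b$ with $\xi\in(0,1]$, and let $x:=\xi u/\alpha\le0.1$. Our schedule switches $R$ at time $\frac12$, and switches $h$ and $h'$ at time $\frac12+x$. We check its three stages.

While $R$ is being switched, the pair $\{h,h'\}$ is uncut. So $F\ge\frac14+\frac w2\ge T$.

Next, for $x'\in[0,x]$, Eq. (7.2) and $\mu(R)\ge\alpha$ give
$$F\bigl(R,\tfrac12+x'\bigr)-\tfrac14\ge\frac w2-(1+b-2\alpha)\,x'.$$
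The right side is affine in $x'$ and is at least $u$ at $x'=0$. At $x'=x$ it equals
$$(1-\xi)\,\frac b6+\xi\Bigl(\frac b2+2u-\frac{u(1+b)}\alpha\Bigr),$$
which is at least $u$ by Eqs. (7.8) and (7.9).

Finally, consider the two candidates $R\cup\{h\}$ and $R\cup\{h'\}$ for the next prefix. Their $\mu$-values sum to $1+\alpha$, and their $b[\cdot]$-values sum to at least $b-w$. The average of their $F$-values at time $\frac12+x$ is therefore at least
$$\frac14+\alpha x+\frac{b-w}4=\frac14+\xi u+(1-\xi)\frac b6\ge T.$$
Choosing the better candidate completes the schedule. ∎

### 7.5 Putting Them Together: Proof of Theorem 7.1

If $M=0$, then Lemma 7.3 with $H=K$ gives an optimal sequence. Assume that $M\ge1$. Let $L$ be a power of two with $\gamma:=1/L\le\varepsilon/20000$.

**Choosing the heavy variables.** Let $\deg_0(v)$ be the degree of $v$ in $E_0$, and put
$$d(v):=\frac{\deg(v)}m+\frac{\deg_0(v)}M,\qquad\text{so that}\qquad\sum_vd(v)=6.$$
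Define constants $\eta_0>\eta_1>\cdots$ by
$$\eta_0:=1,\qquad n_j:=18+\frac6{\eta_j},\qquad\eta_{j+1}:=\frac{\gamma^2}{24L\cdot2^{n_j}}.$$
For some $j<6L$, the variables with $\eta_{j+1}<d(v)\le\eta_j$ have total $d$-value at most $\gamma$. Fix such a $j$, and let
$$H:=K\cup\{v:d(v)>\eta_j\}.$$
Then $|H|\le n_j$, which is bounded in terms of $\varepsilon$ alone. Call a variable outside $H$ *medium* if $d(v)>\eta_{j+1}$, and *light* otherwise.

Put $B:=B_H$, $W:=B+|E\setminus E_H|$, and $N:=B+M$. Since $E\setminus E_H\subseteq E_0$, Eq. (7.1) and Lemma 7.2 give
$$\mathrm{OPT}\le W\le N\le2305\cdot\mathrm{OPT}. \tag{7.10}$$
If $B\ge\rho W$, we output the sequence of Lemma 7.3 and are done. Assume that $B<\rho W$.

**The profile.** Give each constraint of $E_H$ the weight $B/|E_H|$, and every other constraint the weight $1$. All weights are at most $1$, and they sum to $W$.

Each constraint of $E_H$ has weight at most $2N/m$. This is clear if $|E_H|\ge m/2$, and otherwise $N\ge M>m/2$. Hence the constraints containing a variable $v$ have total weight at most
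$$\deg_0(v)+\frac{2N}m\deg(v)\le2N\,d(v). \tag{7.11}$$
In particular, the constraints containing a medium variable have total weight at most $2\gamma N$.

Grouping the constraints $e$ by the set $e\cap H$ defines a profile on $H$, with total weight $W$ and $b+c=B$. By Lemma 7.4, it has a schedule of value at least $\rho W$. Round its times down to multiples of $1/L$. Since $|\partial F/\partial t|\le2W$, the rounded schedule has value at least $\rho W-2\gamma N$.

**The sequence.** Give each variable outside $H$ a *slot* in $[L]$, using the sample space of Fact 5.3.

> **Generating a sequence from a rounded schedule and slots.** For $i=0,1,\ldots,L$:
> 1. switch the heavy variables scheduled at time $i/L$, in the scheduled order;
> 2. if $i<L$, switch the variables of slot $i+1$, one at a time.

For $U\subseteq H$ and $0\le i\le L$, suppose that exactly $U$ and the variables of slots $1,\ldots,i$ have been switched. Put $t:=i/L$. A constraint without heavy variables is pure with probability
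$$t^3+(1-t)^3\ge\tfrac12\bigl(t^2+(1-t)^2\bigr).$$
Every other constraint is pure with exactly the probability that $F$ assigns to it. So the pure constraints have expected weight at least $F(U,t)$.

Let $Z_{U,i}$ be the weight of the pure constraints that contain neither a medium variable nor a variable of slot $i+1$. These constraints stay pure while slot $i+1$ is switched, and
$$\mathbb E[Z_{U,i}]\ge F(U,i/L)-2\gamma N-\frac{3W}L\ge F(U,i/L)-5\gamma N.$$
By 6-wise independence, the contributions of two constraints are independent unless they share a light variable. Eq. (7.11) therefore gives $\operatorname{Var}Z_{U,i}\le6\eta_{j+1}N^2$. By Chebyshev's inequality,
$$\Pr\bigl[Z_{U,i}<F(U,i/L)-6\gamma N\bigr]\le\frac{6\eta_{j+1}}{\gamma^2}=\frac1{4L\cdot2^{n_j}}.$$
There are at most $2L\cdot2^{n_j}$ pairs $(U,i)$, so some point of the sample space avoids all these events. For that point, Eq. (7.10) shows that every assignment in the generated sequence satisfies at least
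$$\rho W-8\gamma N\ge(\rho-18440\gamma)\,\mathrm{OPT}\ge(\rho-\varepsilon)\,\mathrm{OPT}$$
constraints.

The number of rounded schedules is bounded in terms of $\varepsilon$, and the sample space has polynomial size. The algorithm tries every combination and outputs the best sequence. ∎

## A Omitted Proof in Section 6

*Proof of Proposition 6.5.* Let $\gamma>0$ be sufficiently small and $D:=\lceil1/\gamma\rceil$. Take $G_0$ as in Theorem 5.2, with both sides of size at least $D^2\Delta/\gamma$. We use the data variables of Section 6.2.

Let $\mathcal P$ be the set of pairs $(X,Y)\in V_1^D\times V_2^D$ for which exactly one $(j,k)$ makes $(X_j,Y_k)$ an edge. The single test samples all members of $\mathcal P$ with equal probability, and each member determines its positions $(j,k)$. For any pair of positions other than the sampled one, at least one of the two vertices is uniform and independent of the other. So the sampled pair lies outside $\mathcal P$ with probability at most $D^2\Delta/\min\{|V_1|,|V_2|\}\le\gamma$.

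Put $r:=\frac{\sqrt5}2-1$, and use two control variables with values $z_1,z_2\in\{0,1,2,3\}$. For each $i\in[2]$ and $(X,Y)\in\mathcal P$, create the corresponding constraint of the single test. Add $\lfloor2r|\mathcal P|\rfloor$ constraints that accept iff $z$ is aligned, each on the two control variables and its own dummy variable. No two constraints are parallel.

The endpoint assignments and the completeness proof are as in Section 6.2, with the dummy variables held fixed. In the No case, the proof of Lemma 6.3 bounds the value of an assignment by $\frac{\Phi'(z,t)}{1+r}+O(\gamma)$, where
$$\Phi'(z,t):=\frac{n_0(1-t)^2+n_3t^2}2+r\,[\![z\text{ is aligned}]\!].$$
We have $\Phi'(z,t)\le\frac14+r^2$ on the following intervals:

- $[\frac12+r,1]$ if $z$ is aligned and $n_0\ge1$, since then $\Phi'\le(1-t)^2+r$;
- $[0,\frac12-r]$ if $z$ is aligned and $n_3\ge1$, by symmetry;
- $[0,1]$ if $n_0=n_3=0$, since then $\Phi'=r$;
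- $[\frac12-r,\frac12+r]$ if $z$ is broken, since then $\Phi'\le\frac14+(t-\frac12)^2$.

Only the first two intervals are disjoint, and their states differ in both entries. Every interval has length more than $0.2$. As in Lemma 6.4, every sequence must therefore enter one of them. Its value is at most
$$\frac{\frac14+r^2}{1+r}+O(\gamma)=\sqrt5-2+O(\gamma)<s.\qquad∎$$
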